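\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\Ug}{U_{\hbar}\mathfrak{g}(\tau)}
\newcommand{\UO}{U_{\hbar}\mathfrak{g}_{\mathcal{O}}(\tau)}
\newcommand{\EQG}{E_{\tau,\eta}(\mathfrak{sl}_{2})}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Elliptic quantum groups and quantum currents]
{Elliptic quantum groups and quantum currents:\\
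a short proof of the Enriquez--Felder theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Enriquez and Felder that
the operators $L^{\pm}$ of the quantum loop algebra of an elliptic curve
satisfy the dynamical Reshetikhin--Semenov-Tian-Shansky relations at
arbitrary level, and that $L^{+}$ defines a morphism from the elliptic
quantum group $\EQG$. We show that after a triangular change of basis,
the product of two $L$-operators has a Gauss decomposition whose factors
are symmetric in the two operators, up to a scalar. This yields all the
exchange relations at once.
\end{abstract}

\maketitle

\subsection*{Introduction}

Our purpose is to give a short proof of the theorem of B.~Enriquez and
G.~Felder (\cite{EF}, Thms.~7.1 and~9.1; see also the review \cite{E})
which realizes the elliptic quantum group $\EQG$ of \cite{F} by quantum
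currents. It is an elliptic counterpart of a theorem of J.~Ding and
I.~Frenkel (\cite{DF}). From the currents of a centrally extended quantum
loop algebra $\Ug$ one forms two matrices $L^{\pm}_{\la}(z)$ of size two.
The theorem says that they obey a dynamical form of the three relations
of \cite{RS}, and that $L^{+}$ defines a morphism from $\EQG$ to $\Ug$.

The proof in \cite{EF} goes through a universal $R$-matrix. Using
Poincar\'e--Birkhoff--Witt results and Hopf pairings, the twist relating
the two coproducts of \cite{ER} is factorized. One factor is shown to be
a twisted cocycle in the sense of \cite{BBB}, and the resulting solution
of the dynamical Yang--Baxter equation is evaluated in two-dimensional
representations.

A more direct route was taken by M.~Jimbo, H.~Konno, S.~Odake and
J.~Shiraishi (\cite{JKOS}, sect.~4), in the work closest to ours. They
derive commutation relations for half-currents defined by contour
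integrals, and state that these are equivalent to an $RLL$ relation for
$L^{+}$. Written out, that relation consists of sixteen identities, of
degree up to four in the half-currents. Their algebra
$U_{q,p}(\widehat{\mathfrak{sl}}_{2})$ has the relations of $\Ug$ at level
zero, but it is a different central extension, involving two elliptic
moduli, and the operator $L^{-}$ of \cite{EF} is not considered. The
comparison of the two presentations for this other extension is carried
out for $\mathfrak{gl}_{N}$ in \cite{Ko}.

We also start from half-currents (section \ref{sec:half}), but we never
write out an $RLL$ relation. The proof rests on two observations. First,
$L^{+}_{\la}(z)$ and $L^{-}_{\la}(z)^{-1}$ are given by one formula
$M_{\la}(z)$, with $z$ outside or inside the contour of integration. The
central element $K$ enters only through the variable $z'$, equal to $z$
in the first case and to $z-\hbar K$ in the second. The three relations
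thus become one. Second, there is a triangular matrix $W$ of
theta-functions such that (Prop.~\ref{prop:fact})
\[
M^{(1)}_{\la}(z)\,M^{(2)}_{\la+\hbar h^{(1)}}(w)
=W(z-w,\la+\hbar h)\;\cF\,\cD\,\cE\;W(z'-w',\la)^{-1}.
\]
Here $\cF$ and $\cE$ are unipotent and invariant under the simultaneous
exchange of the tensor factors and of $z,w$, while $\cD$ is diagonal and
invariant up to a scalar. The $R$-matrix is the ratio of the exchanged
$W$ to $W$, so the $RLL$ relations follow (Thm.~\ref{thm:RLL}). The
morphism is obtained in Thm.~\ref{thm:morphism}.

The argument uses only the defining relations of $\Ug$, three classical
theta-function identities, which we prove, and the residue theorem. It
needs no coproduct, basis theorem or representation, and not even the
Yang--Baxter equation for $R$. In particular the twist and the universal
$R$-matrix, which are the tools of \cite{EF} and have their own interest,
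are neither used nor reconstructed here.

Let us say what is borrowed. The formulas for $L^{\pm}$ are those of
\cite{EF}. The identities of section \ref{sec:half} are variants of the
half-current relations of \cite{EF}, sect.~1.4, and \cite{JKOS},
Prop.~4.2, and the use of contour integrals and of identities between
their kernels comes from these papers. The matrix $W^{-1}$ is, up to
conventions, the two-site factorizing matrix of J.-M.~Maillet and
J.~Sanchez de Santos (\cite{MS}), in the dynamical version of
\cite{ABFPR}. There it acts on the sites of a spin chain and makes the
monodromy matrix symmetric; we let it act on the two auxiliary spaces.
Our contribution is the displayed factorization over the current algebra,
with its uniform treatment of $L^{\pm}$ at every level.

\section{The quantum loop algebra}

\subsection{Theta-functions}

Let $\operatorname{Im}\tau>0$ and $\Gamma=\ZZ+\tau\ZZ$. Let $\theta$ be
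the odd entire function with simple zeroes exactly on $\Gamma$, such that
$\theta'(0)=1$, $\theta(z+1)=-\theta(z)$ and
$\theta(z+\tau)=-e^{-i\pi\tau-2i\pi z}\theta(z)$. We say that $X(z)$ has
\emph{multiplier} $\mu$ if
\[
X(z+1)=X(z),\qquad X(z+\tau)=X(z)e^{-2i\pi\mu}.
\]
An entire function with multiplier $\mu\in\CC-\Gamma$ is zero, as its
Fourier series shows. Set
\[
G_{\al}(z)=\frac{\theta(z+\al)}{\theta(z)\theta(\al)},\qquad
g_{\al}(z)=\theta(\hbar)G_{\al}(z),\qquad
\phi(z)=\frac{\theta(z+\hbar)}{\theta(z)} .
\]
The function $G_{\al}$ has multiplier $\al$ and residue $1$ at $0$. We
have $G_{\al}(-z)=-G_{-\al}(z)$ and $\phi(z-\hbar)\phi(-z)=1$.

\begin{lemma}\label{lem:theta}
Let $s=\pm1$ and $Q(z,w)=G_{\al}(z-u)\phi(w-u)G_{\al-\hbar}(w-v)$. Then
\begin{gather}
g_{\la}(z)g_{-\la}(z)+\phi(z)\phi(-z)=\phi(\la)\phi(-\la),\label{T1}\\
\phi(s(u-w))G_{\al}(z-u)=\phi(s(z-w))G_{\al-s\hbar}(z-u)
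-s\,g_{\al}(z-w)G_{\al-s\hbar}(w-u),\label{T2}\\
Q(z,w)-Q(w,z)=\theta(u-v-\hbar)\,
\frac{\theta(w-z)\,\theta(z+w-u-v+\al)}
{\theta(\al)\theta(z-u)\theta(z-v)\theta(w-u)\theta(w-v)} .\label{T3}
\end{gather}
\end{lemma}

\begin{proof}
Give all parameters, including $\hbar$, generic complex values. The two
terms on the left of (\ref{T1}) are even elliptic functions of $z$, with
polar parts $\pm\theta(\hbar)^{2}/z^{2}$. Their sum is constant, and we
evaluate it at $z=\la$.

As functions of $u$, both sides of (\ref{T2}) have multiplier
$s\hbar-\al$ and simple poles at $z$ and $w$, with residues
$-\phi(s(z-w))$ and $s\,g_{\al}(z-w)$. So they are equal.

As functions of $z$, both sides of (\ref{T3}) have multiplier $\al$ and
simple poles at $u$ and $v$, with residue $-G_{\al}(w-u)\phi(v-u)$ at $v$.
Their difference is therefore a multiple of $G_{\al}(z-u)$, and it
vanishes at $z=w$.
\end{proof}

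From now on $\hbar$ is a formal parameter and $q=e^{\hbar}$. With
$\pa=d/dz$, set
\[
A(z)=\exp\Big(\frac{1}{\pa}\,\frac{q^{\pa}-1}{q^{\pa}+1}\,
\frac{\theta'}{\theta}\Big)(z).
\]
The operator in this formula is an even power series in $\pa$, and
$\theta'/\theta$ is odd. Together with Taylor's formula for $\ln\theta$,
this gives
\begin{equation}\label{A}
A(-z)=A(z)^{-1},\qquad A(z)A(z+\hbar)=\phi(z).
\end{equation}
The function denoted $A(\zeta,\zeta')$ in \cite{EF} is $A(\zeta'-\zeta)$.

\subsection{Generators and expansions}

The algebra $U=\Ug$ is generated by a central element $K$, an element $D$
which will play no role, and elements $y[\epsilon]$, $y=e,f,h$, linear in
$\epsilon\in\CC((u))$. We write $h=h[1]$ and
$y[\epsilon]=\int\epsilon(u)y(u)$, where $\int$ is the residue at $0$ in
the arguments of the currents. As in \cite{EF}, sect.~1.3, $U$ is
completed, $\hbar$-adically and so that
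$\int\epsilon\,y_{1}(u_{1})\cdots y_{n}(u_{n})$ is defined and continuous
for $\epsilon\in\CC[[u_{1},\dots,u_{n}]][(u_{1}\cdots u_{n})^{-1}]$.
Relations between currents are meant after integration against such
$\epsilon$. The closed subalgebra generated by $D$ and the $y[\epsilon]$,
$\epsilon\in\CC[[u]]$, is denoted $\UO$.

The letters $u,v$ are reserved for integration variables. Each of the
spectral variables $z,w$ is of one of two types.
\begin{itemize}
\item An \emph{outer} variable $z$ ranges over $\CC-\Gamma$. Functions of
$z-u$ are expanded in powers of $u$.
\item An \emph{inner} variable $z$ is formal. Functions of $z-u$, and of
$z-w$ with $w$ outer, are expanded in powers of $z$.
\end{itemize}
These are the expansions valid when $u$ runs over a small circle around
$0$, with $z$ outside or inside it. Expansion respects products, so an
identity between kernels remains true for every choice of types.

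Shifts by multiples of $\hbar$ are defined by Taylor's formula, and
identities are checked modulo each power $\hbar^{N}$. Modulo an open
subspace of $U/\hbar^{N}U$, each Taylor coefficient in the inner variables
of the series below is a meromorphic function of the outer variables, with
values in a finite-dimensional space. The residue theorem is applied in
this sense. If $z$ and $w$ are both inner, we may invert $z-w$, since it
is not a zero divisor in $(U/\hbar^{N}U)[[z,w]]$.

The parameters $\al,\la,\nu$ range over $\CC-\Gamma$. For a holomorphic
family $X_{\nu}$ and an element $H$ of an algebra, we put
\[
X_{\la+\hbar H}=\sum_{n\geq0}(\pa_{\la}^{n}X_{\la})\,(\hbar H)^{n}/n!\,,
\]
with $H$ on the right. On families commuting with $H$, the substitution
$\nu=\la+\hbar H$ respects products.

\subsection{Relations}

For $y=e,f$, the half-currents are
\[
y^{\pm}_{\al}(z)=\pm\int G_{\al}(z-u)\,y(u),
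\]
where $z$ is outer for the sign $+$ and inner for the sign $-$. The same
formula with $\theta'/\theta$ in place of $G_{\al}$ defines $h^{\pm}(z)$.
Set
\[
k^{+}(z)=\exp\Big(\frac{q^{\pa}-1}{2\pa}h^{+}\Big)(z),\qquad
k^{-}(z)=\exp\Big(\frac{\hbar}{1+q^{-\pa}}h^{-}\Big)(z),
\]
and $K^{\pm}(z)=k^{\pm}(z)k^{\pm}(z-\hbar)$. The relations of $U$ that do
not involve $D$ are
\begin{gather}
[k^{\pm}(z),k^{\pm}(w)]=0,\qquad
k^{+}(z)k^{-}(w)=\frac{A(z-w)}{A(z-w+\hbar K)}\,k^{-}(w)k^{+}(z),
\label{kk0}\\
\begin{aligned}
k^{+}(z)e(u)k^{+}(z)^{-1}&=\phi(z-u)\,e(u),\\
k^{-}(z)e(u)k^{-}(z)^{-1}&=\phi(z-\hbar K-u)^{-1}e(u),\\
k^{\pm}(z)f(u)k^{\pm}(z)^{-1}&=\phi(z-u)^{\mp1}f(u),
\end{aligned}\label{ke0}\\
\begin{aligned}
\theta(u-v-\hbar)e(u)e(v)&=\theta(u-v+\hbar)e(v)e(u),\\
\theta(u-v-\hbar)f(v)f(u)&=\theta(u-v+\hbar)f(u)f(v),
\end{aligned}\label{ee}\\
\hbar\,[e(u),f(v)]=\delta(u,v)K^{+}(v)-\delta(u,v-\hbar K)K^{-}(v)^{-1},
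\label{ef}
\end{gather}
where $\delta(u,v)=\sum_{n\in\ZZ}u^{n}v^{-n-1}$. Relations (\ref{kk0})
and (\ref{ke0}) are exponentials of commutation relations for $h^{\pm}$.
The residues at $z=0$ of those for $h^{+}(z)$ read
\[
[h,e(u)]=2e(u),\qquad [h,f(u)]=-2f(u),\qquad [h,k^{\pm}(w)]=0 .
\]
Since $h^{+}$ is $1$-periodic and $h^{+}(z+\tau)=h^{+}(z)-2i\pi h$, the
series $k^{+}$ has multiplier $\hbar h/2$, and $K^{+}$ has multiplier
$\hbar h$. Their poles lie in $\Gamma$.

\begin{remark}
In \cite{EF}, sect.~1.2, the relations (\ref{kk0}), (\ref{ke0}) are first
stated for $K^{\pm}$. The two forms are equivalent, by (\ref{A}) and
$\ln k^{\pm}=(1+q^{-\pa})^{-1}\ln K^{\pm}$. The ratio in (\ref{kk0}) is
called $f_{K}(z-w)$ there; in its functional equation,
$f_{K}(\zeta-\hbar)$ should be read as $f_{K}(\zeta+\hbar)$.
\end{remark}

\section{Half-currents}\label{sec:half}

\subsection{A common notation for both types}

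Define $z'$ and $k(z)$ by
\[
\begin{array}{lll}
z'=z, & k(z)=k^{+}(z) & \text{if $z$ is outer},\\[2pt]
z'=z-\hbar K,\quad & k(z)=k^{-}(z)^{-1}\quad & \text{if $z$ is inner}.
\end{array}
\]
In both cases, set $k_{1}(z)=k(z-\hbar)$, $k_{-1}(z)=k(z)^{-1}$ and
\[
E_{\al}(z)=\hbar\int G_{\al}(z'-u)e(u),\qquad
F_{\al}(z)=\theta(\hbar)\int G_{\al}(z-u)f(u).
\]
In this section and the next, $z$ and $w$ have arbitrary types, and
exchanging them also exchanges their types. We abbreviate
\[
x=z-w,\qquad x'=z'-w',\qquad \rho=A(x')/A(x).
\]
By (\ref{A}), the exchange turns $\rho$ into $\rho^{-1}$. Relations
(\ref{kk0}) and (\ref{ke0}) now read, for $s=\pm1$,
\begin{gather}
k(z)k(w)=\rho\,k(w)k(z),\label{kk}\\
\begin{aligned}
k_{s}(w)^{-1}e(u)k_{s}(w)&=\phi(s(u-w'))\,e(u),\\
k_{s}(w)f(u)k_{s}(w)^{-1}&=\phi(s(u-w))\,f(u).
\end{aligned}\label{ke}
\end{gather}

\subsection{Identities}

Set
\[
X_{s}=k_{s}(w)^{-1}E_{\al}(z)k_{s}(w),\qquad
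Y_{s}=k_{s}(z)F_{\nu}(w)k_{s}(z)^{-1}.
\]

\begin{prop}\label{prop:half}
We have
\begin{align}
X_{s}&=\phi(sx')E_{\al-s\hbar}(z)-s\,g_{\al}(x')E_{\al-s\hbar}(w),
\label{X}\\
Y_{s}&=\phi(-sx)F_{\nu-s\hbar}(w)+s\,g_{-\nu}(x)F_{\nu-s\hbar}(z).
\label{Y}
\end{align}
The products $E^{[2]}=X_{-1}E_{\al-\hbar}(w)$ and
$F^{[2]}=F_{\nu-\hbar}(z)Y_{-1}$ are symmetric in $z,w$.
\end{prop}

\begin{proof}
By (\ref{ke}), $X_{s}=\hbar\int\phi(s(u-w'))G_{\al}(z'-u)e(u)$, so
(\ref{X}) follows from (\ref{T2}). In the same way,
$E^{[2]}=\hbar^{2}\int Q(z',w')e(u)e(v)$. By (\ref{T3}), exchanging $z$
and $w$ changes it by the integral of $\theta(u-v-\hbar)e(u)e(v)$ against
a kernel whose expansion is symmetric in $u,v$. This integral is zero,
because (\ref{ee}) says that $\theta(u-v-\hbar)e(u)e(v)$ is antisymmetric.

We have used only the first lines of (\ref{ee}) and (\ref{ke}). In the
opposite algebra, $f$ satisfies these same relations without the primes.
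This gives the statements on $F$, after exchanging $z$ and $w$ and using
$g_{\nu}(-x)=-g_{-\nu}(x)$.
\end{proof}

\begin{prop}\label{prop:comm}
Let $\kappa(z)=k(z)k(z-\hbar)$. Then
\begin{equation}\label{comm}
[E_{-\la}(z),F_{\nu}(w)]\,\big|_{\nu=\la+\hbar h}
=g_{-\la}(x')\,\kappa(w)-g_{-\la-\hbar h}(x)\,\kappa(z).
\end{equation}
\end{prop}

\begin{proof}
By (\ref{ef}), the commutator is $\theta(\hbar)(I_{+}-I_{-})$, where
\begin{align*}
I_{+}&=\int G_{-\la}(z'-v)\,G_{\nu}(w-v)\,K^{+}(v),\\
I_{-}&=\int G_{-\la}(z'+\hbar K-v)\,G_{\nu}(w-v)\,K^{-}(v)^{-1}.
\end{align*}
The first integrand has multiplier $\la-\nu+\hbar h$ in $v$, so it is
elliptic for $\nu=\la+\hbar h$. Hence $I_{+}$ is minus the sum of its
residues at those of the points $z,w$ which are outer. The series
$K^{-}(v)^{-1}$ is regular at $0$, so by Cauchy's formula $I_{-}$ is the
sum of the residues of the second integrand at those of $z,w$ which are
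inner.

Thus each of $z,w$ contributes exactly once to $I_{+}-I_{-}$, through a
simple pole. Now $\kappa$ is $K^{+}$ at an outer point and $(K^{-})^{-1}$
at an inner point. So, whatever the types, $z$ contributes
$G_{\nu}(-x)\kappa(z)=-G_{-\nu}(x)\kappa(z)$, and $w$ contributes
$G_{-\la}(x')\kappa(w)$.
\end{proof}

\section{The product of two $L$-operators}

\subsection{Notation}

Let $v_{1},v_{-1}$ be the basis of $\CC^{2}$, and let $\sigma_{+}$ and
$\sigma_{-}$ be the upper and lower off-diagonal matrix units. The
superscripts $(1),(2)$ refer to the factors of $\CC^{2}\otimes\CC^{2}$,
and $h^{(i)}$ is $\diag(1,-1)$ in the $i$th factor. We order the vectors
$v_{i}\otimes v_{j}$ by $(i,j)=(1,1),(1,-1),(-1,1),(-1,-1)$. For a matrix
$B$ of size two, $\langle B\rangle$ is the block diagonal matrix
$\diag(1,B,1)$. For a matrix $Z$ of size four depending on $z,w$, let
$\wt Z$ be the result of exchanging both the tensor factors and $z,w$.

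\subsection{The $R$-matrix}

The matrices $R^{\pm}$ of \cite{EF}, sect.~7 (where $\gamma=-\hbar$), are
\[
R^{+}(x,\la)=\left\langle\frac{1}{\phi(x)}
\begin{pmatrix}\phi(\la)\phi(-\la)&g_{\la}(x)\\ g_{-\la}(x)&1\end{pmatrix}
\right\rangle,\qquad R^{-}(x,\la)=R^{+}(x,\la)^{-1}.
\]
Set
\[
W(x,\la)=\left\langle\begin{pmatrix}1&0\\-g_{-\la}(x)&\phi(x)\end{pmatrix}
\right\rangle,\quad\text{so that}\quad
\wt W(x,\la)=\left\langle\begin{pmatrix}\phi(-x)&g_{\la}(x)\\0&1
\end{pmatrix}\right\rangle .
\]
Multiplying out $R^{+}W$ and using (\ref{T1}), we find
\begin{equation}\label{RW}
R^{+}(x,\la)=\wt W(x,\la)\,W(x,\la)^{-1}.
\end{equation}

\subsection{The factorization}

Define the matrices
\[
\sF_{\al}(z)=1+F_{\al}(z)\sigma_{+},\qquad
\sk(z)=\diag(k_{1}(z),k_{-1}(z)),\qquad
\sE_{\al}(z)=1+E_{\al}(z)\sigma_{-},
\]
and
\[
M_{\la}(z)=\sF_{\la+\hbar(h-1)}(z)\,\sk(z)\,\sE_{-\la}(z),\qquad
T=M^{(1)}_{\la}(z)\,M^{(2)}_{\la+\hbar h^{(1)}}(w).
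\]

\begin{prop}\label{prop:fact}
Put $H=h+h^{(1)}+h^{(2)}$, $\nu=\la+\hbar H$ and $\al=-\la$. Then
\begin{equation}\label{fact}
T=W(x,\la+\hbar h)\;\cF\,\cD\,\cE\;W(x',\la)^{-1},
\end{equation}
where
\begin{gather*}
\cF=\begin{pmatrix}
1&\phi(-x)F_{\nu-\hbar}(w)&\phi(x)F_{\nu-\hbar}(z)&F^{[2]}\\
0&1&0&F_{\nu+\hbar}(z)\\
0&0&1&F_{\nu+\hbar}(w)\\
0&0&0&1\end{pmatrix},\\[4pt]
\cD=\diag\big(k_{1}(z)k_{1}(w),\ k_{1}(z)k_{-1}(w),\
\rho\,k_{1}(w)k_{-1}(z),\ k_{-1}(z)k_{-1}(w)\big),\\[4pt]
\cE=\begin{pmatrix}
1&0&0&0\\
E_{\al-\hbar}(w)&1&0&0\\
E_{\al-\hbar}(z)&0&1&0\\
E^{[2]}&\phi(-x')E_{\al+\hbar}(z)&\phi(x')E_{\al+\hbar}(w)&1
\end{pmatrix}.
\end{gather*}
Moreover $\cF=\wt\cF$, $\cD=\rho\,\wt\cD$ and $\cE=\wt\cE$.
\end{prop}

\begin{proof}
All the matrices of size four below commute with $H$. We may therefore
compute with $\nu$ as an independent complex parameter, and substitute
$\la+\hbar H$ for it afterwards. The symmetry of $\cF$ and $\cE$ is that
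of their corner entries (Prop.~\ref{prop:half}), and $\cD=\rho\,\wt\cD$
follows from (\ref{kk}).

Since $\sigma_{+}^{(i)}h^{(i)}=-\sigma_{+}^{(i)}$, we have
\[
T=\sF^{(1)}_{\nu-\hbar h^{(2)}}\,\sk^{(1)}\,\sE^{(1)}_{\al}\;
\sF^{(2)}_{\nu}\,\sk^{(2)}\,\sE^{(2)}_{\al-\hbar h^{(1)}},
\]
the argument being $z$ in the first tensor factor and $w$ in the second.
Since $\sigma_{\pm}^{2}=0$,
\[
\sE^{(1)}_{\al}\sF^{(2)}_{\nu}=\sF^{(2)}_{\nu}\,C\,\sE^{(1)}_{\al},
\qquad
C=1+[E_{\al}(z),F_{\nu}(w)]\,\sigma_{-}\otimes\sigma_{+}.
\]
Hence $T=T_{+}T_{0}T_{-}$, with $T_{0}=\sk^{(1)}C\,\sk^{(2)}$ and
\begin{align*}
T_{+}&=\sF^{(1)}_{\nu-\hbar h^{(2)}}\cdot
\sk^{(1)}\sF^{(2)}_{\nu}(\sk^{(1)})^{-1}
=\begin{pmatrix}
1&Y_{1}&F_{\nu-\hbar}(z)&F^{[2]}\\
0&1&0&F_{\nu+\hbar}(z)\\
0&0&1&Y_{-1}\\
0&0&0&1\end{pmatrix},\\[4pt]
T_{-}&=(\sk^{(2)})^{-1}\sE^{(1)}_{\al}\sk^{(2)}\cdot
\sE^{(2)}_{\al-\hbar h^{(1)}}
=\begin{pmatrix}
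1&0&0&0\\
E_{\al-\hbar}(w)&1&0&0\\
X_{1}&0&1&0\\
E^{[2]}&X_{-1}&E_{\al+\hbar}(w)&1\end{pmatrix}.
\end{align*}
We move $W$ through these three factors. For the two unipotent ones,
\begin{equation}\label{pushEF}
T_{-}W(x',\la)=W(x',\la)\,\cE,\qquad T_{+}W(x,\nu)=W(x,\nu)\,\cF .
\end{equation}
Indeed, the entries $(3,1)$ and $(4,2)$ of the first equality are
(\ref{X}) for $s=1$ and $s=-1$. The entries $(1,2)$ and $(3,4)$ of the
second are (\ref{Y}) for $s=1$ and $s=-1$. All other entries are
identical on the two sides.

Now substitute $\nu=\la+\hbar H$. On the middle block $H=h$, so $W(x,\nu)$
becomes $W(x,\la+\hbar h)$. Put $P=k_{1}(z)k_{-1}(w)$ and
$S=k_{-1}(z)k_{1}(w)$. The matrix $T_{0}$ is block diagonal, with the
same first and last entries as $\cD$. Its only off-diagonal entry is
$k_{-1}(z)[E_{\al}(z),F_{\nu}(w)]k_{-1}(w)$, so by (\ref{comm}) its middle
block is
\[
\begin{pmatrix}P&0\\ g_{-\la}(x')S-g_{-\la-\hbar h}(x)P&S\end{pmatrix}.
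\]
The middle block of $T_{0}W(x',\la)$ is therefore
\[
\begin{pmatrix}P&0\\-g_{-\la-\hbar h}(x)P&\phi(x')S\end{pmatrix}.
\]
By (\ref{kk}) with $w-\hbar$ in place of $w$, and by (\ref{A}),
\[
\phi(x')S=\phi(x')\frac{A(x+\hbar)}{A(x'+\hbar)}\,k_{1}(w)k_{-1}(z)
=\phi(x)\,\rho\,k_{1}(w)k_{-1}(z).
\]
Thus $T_{0}W(x',\la)=W(x,\la+\hbar h)\,\cD$. Together with
(\ref{pushEF}), this proves (\ref{fact}).
\end{proof}

\section{The $RLL$ relations}

The $L$-operators of \cite{EF} are
\begin{align*}
L^{+}_{\la}(z)&=
\begin{pmatrix}1&\theta(\hbar)f^{+}_{\la+\hbar(h-1)}(z)\\0&1\end{pmatrix}
\begin{pmatrix}k^{+}(z-\hbar)&0\\0&k^{+}(z)^{-1}\end{pmatrix}
\begin{pmatrix}1&0\\ \hbar e^{+}_{-\la}(z)&1\end{pmatrix},\\
L^{-}_{\la}(z)&=
\begin{pmatrix}1&0\\ \hbar e^{-}_{-\la}(z-\hbar K)&1\end{pmatrix}
\begin{pmatrix}k^{-}(z-\hbar)&0\\0&k^{-}(z)^{-1}\end{pmatrix}
\begin{pmatrix}1&\theta(\hbar)f^{-}_{\la+\hbar(h-1)}(z)\\0&1\end{pmatrix}.
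\end{align*}
So $M_{\la}(z)=L^{+}_{\la}(z)$ for $z$ outer, and
$M_{\la}(z)=L^{-}_{\la}(z)^{-1}$ for $z$ inner.

\begin{thm}[\cite{EF}, Thm.~7.1]\label{thm:RLL}
For $\la\in\CC-\Gamma$ and $x=z-w$, we have
\begin{align}
R^{+}(x,\la+\hbar h)\,L^{+(1)}_{\la}(z)\,L^{+(2)}_{\la+\hbar h^{(1)}}(w)
&=L^{+(2)}_{\la}(w)\,L^{+(1)}_{\la+\hbar h^{(2)}}(z)\,R^{+}(x,\la),
\label{pp}\\
R^{-}(x,\la)\,L^{-(1)}_{\la+\hbar h^{(2)}}(z)\,L^{-(2)}_{\la}(w)
&=L^{-(2)}_{\la+\hbar h^{(1)}}(w)\,L^{-(1)}_{\la}(z)\,
R^{-}(x,\la+\hbar h),\label{mm}
\end{align}
and
\begin{multline}\label{mp}
L^{-(1)}_{\la}(z)\,R^{-}(x,\la+\hbar h)\,L^{+(2)}_{\la}(w)\\
=L^{+(2)}_{\la+\hbar h^{(1)}}(w)\,R^{-}(x-\hbar K,\la)\,
L^{-(1)}_{\la+\hbar h^{(2)}}(z)\,\frac{A(w-z+\hbar K)}{A(w-z)} .
\end{multline}
\end{thm}

\begin{proof}
For all types of $z$ and $w$, we have
\begin{equation}\label{RTT}
R^{+}(x,\la+\hbar h)\,T=\rho\,\wt T\,R^{+}(x',\la),
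\end{equation}
since by (\ref{RW}) and Prop.~\ref{prop:fact} both sides equal
$\wt W(x,\la+\hbar h)\,\cF\cD\cE\,W(x',\la)^{-1}$. Here
$\wt T=M^{(2)}_{\la}(w)M^{(1)}_{\la+\hbar h^{(2)}}(z)$.

If $z$ and $w$ have the same type, then $x'=x$ and $\rho=1$. For outer
variables (\ref{RTT}) is (\ref{pp}). For inner variables, inverting both
sides gives (\ref{mm}). If $z$ is inner and $w$ is outer, then
$x'=x-\hbar K$ and $\rho^{-1}=A(w-z+\hbar K)/A(w-z)$. Multiplying
(\ref{RTT}) by $L^{-(1)}_{\la}(z)R^{-}(x,\la+\hbar h)$ on the left and by
$\rho^{-1}R^{-}(x',\la)L^{-(1)}_{\la+\hbar h^{(2)}}(z)$ on the right gives
(\ref{mp}).
\end{proof}

\begin{remark}
In the arXiv text of \cite{EF}, and in \cite{E}, the first two relations
are printed as one formula with a sign $\pm$, the shifts being placed as
in (\ref{mm}). For $L^{+}$ this is a misprint. The proof given there
yields (\ref{pp}), and (\ref{pp}) is the form needed in \cite{EF},
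Thm.~9.1. The two placements are incompatible already at order
$\hbar^{2}$, where they give opposite signs to the terms containing
$\pa_{\la}$.
\end{remark}

\section{The morphism from $\EQG$}

\subsection{The elliptic quantum group}

For $i\geq0$ let $e_{i,\mu}=(-\pa)^{i}G_{\mu}/i!$. This function has
multiplier $\mu$ and polar part $z^{-i-1}$ at $0$. For $i\geq1$ it is
regular at $\mu=0$, whereas $G_{\mu}$ has a pole there. For
$\mu=\pm\hbar h/2$ we therefore normalize $e_{0,\mu}(z)$ to be
$\theta(\mu)G_{\mu}(z)=\theta(z+\mu)/\theta(z)$.

Let $\eta=-\hbar/2$. Following \cite{EF}, sect.~8.1, $\EQG$ has generators
$h$ and $a_{i}(\la)$, $b_{i}(\la)$, $c_{i}(\la)$, $d_{i}(\la)$, $i\geq0$,
depending holomorphically on $\la\in\CC-\Gamma$. They are gathered in the
series
\begin{equation}\label{modes}
\begin{aligned}
a(z,\la)&=\sum_{i}a_{i}(\la)\,e_{i,\hbar h/2}(z),&
b(z,\la)&=\sum_{i}b_{i}(\la)\,e_{i,\la+\hbar(h-2)/2}(z),\\
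c(z,\la)&=\sum_{i}c_{i}(\la)\,e_{i,-\la-\hbar(h+2)/2}(z),\quad&
d(z,\la)&=\sum_{i}d_{i}(\la)\,e_{i,-\hbar h/2}(z).
\end{aligned}
\end{equation}
The relations say that $a,b,c,d$ have weights $0,-2,2,0$ under
$\operatorname{ad}h$, that the matrix
$L_{\la}(z)=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$
satisfies (\ref{pp}), and that
\begin{equation}\label{det}
d(z-\hbar,\la)\,a(z,\la-\hbar)
-b(z-\hbar,\la)\,c(z,\la-\hbar)\,\phi(\la+\hbar h)=1 .
\end{equation}

\subsection{Realization by currents}

\begin{thm}[\cite{EF}, Thm.~9.1]\label{thm:morphism}
The assignments $h\mapsto h$ and $L_{\la}(z)\mapsto L^{+}_{\la}(z)$ define
an algebra morphism $\Psi:\EQG\to\UO$.
\end{thm}

\begin{proof}
Let $z$ be outer, and let $a,b,c,d$ now denote the entries of
$L^{+}_{\la}(z)$:
\[
d=k^{+}(z)^{-1},\quad c=d\,E_{-\la}(z),\quad
b=F_{\la+\hbar(h-1)}(z)\,d,\quad a=k_{1}(z)+F_{\la+\hbar(h-1)}(z)\,c .
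\]
They take values in $\UO$, are holomorphic for $z,\la\notin\Gamma$, have
the required weights, and satisfy (\ref{pp}). It remains to establish
(\ref{modes}) and (\ref{det}).

Recall that $k^{+}$ has multiplier $\hbar h/2$, that $E_{\al}$ and
$F_{\al}$ have multiplier $\al$, and that $hE_{\al}=E_{\al}(h+2)$. Hence
each of $a,b,c,d$ has the multiplier $\mu$ prescribed in (\ref{modes}).
From $b$ or $c$, subtract the combination of the $e_{i,\mu}$ with the same
polar part. The lowest term in $\hbar$ of the remainder is entire with
multiplier $\pm\la$, so the remainder is zero. From $a$ or $d$, subtract
the combination of the $e_{i,\mu}$ with the same coefficients of $z^{0}$
and of $z^{-n}$, $n\geq2$. This is possible because the constant term
$\theta'(\mu)$ of $e_{0,\mu}$ is invertible. The lowest term in $\hbar$ of
the remainder is elliptic, with at most a simple pole modulo $\Gamma$ and
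no constant term, so the remainder is again zero. This gives the
expansions (\ref{modes}), and hence the images of the generators.

Finally, by (\ref{ke}), conjugation by $k_{1}(z)^{-1}$ multiplies $f(u)$
by $\theta(z-u)/\theta(z-u-\hbar)$. From the definition of $G$,
\[
\frac{\theta(t)}{\theta(t-\hbar)}\,G_{\nu}(t)
=G_{\nu+\hbar}(t-\hbar)\,\phi(\nu),
\]
so that
$k_{1}(z)^{-1}F_{\nu}(z)=F_{\nu+\hbar}(z-\hbar)\,k_{1}(z)^{-1}\phi(\nu)$.
Take $\nu=\la+\hbar(h-2)$. Since $d(z-\hbar,\la)=k_{1}(z)^{-1}$, we get
\[
d(z-\hbar,\la)\,a(z,\la-\hbar)
=1+b(z-\hbar,\la)\,\phi(\la+\hbar(h-2))\,c(z,\la-\hbar).
\]
This is (\ref{det}), because $(h-2)c=ch$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABFPR} T.-D. Albert, H. Boos, R. Flume, R. Poghossian, K. Ruhlig,
\emph{The Drinfel'd twisted XYZ model}, arXiv:nlin/0005023.

\bibitem{BBB} O. Babelon, D. Bernard, E. Billey, \emph{A quasi-Hopf algebra
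interpretation of quantum 3-j and 6-j symbols and difference equations},
Phys. Lett. B 375 (1996), 89--97.

\bibitem{DF} J. Ding, I. Frenkel, \emph{Isomorphism of two realizations of
quantum affine algebra $U_{q}(\widehat{\mathfrak{gl}(n)})$},
Commun. Math. Phys. 156 (1993), 277--300.

\bibitem{E} B. Enriquez, \emph{Quantum currents realization of the elliptic
quantum groups $\EQG$}, arXiv:q-alg/9709014.

\bibitem{EF} B. Enriquez, G. Felder, \emph{Elliptic quantum groups $\EQG$
and quasi-Hopf algebras}, Commun. Math. Phys. 195 (1998), 651--689.
We follow the numbering of arXiv:q-alg/9703018.

\bibitem{ER} B. Enriquez, V. Rubtsov, \emph{Quasi-Hopf algebras associated
with $\mathfrak{sl}_{2}$ and complex curves}, Israel J. Math. 112 (1999),
61--108.

\bibitem{F} G. Felder, \emph{Elliptic quantum groups}, Proc. XIth
International Congress of Mathematical Physics (Paris, 1994);
arXiv:hep-th/9412207.

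\bibitem{JKOS} M. Jimbo, H. Konno, S. Odake, J. Shiraishi, \emph{Elliptic
algebra $U_{q,p}(\widehat{\mathfrak{sl}}_{2})$: Drinfeld currents and
vertex operators}, Commun. Math. Phys. 199 (1999), 605--647;
arXiv:math/9802002.

\bibitem{Ko} H. Konno, \emph{Elliptic quantum groups
$U_{q,p}(\widehat{\mathfrak{gl}}_{N})$ and
$E_{q,p}(\widehat{\mathfrak{gl}}_{N})$}, arXiv:1603.04129.

\bibitem{MS} J.-M. Maillet, J. Sanchez de Santos, \emph{Drinfel'd twists
and algebraic Bethe ansatz}, arXiv:q-alg/9612012.

\bibitem{RS} N. Reshetikhin, M. Semenov-Tian-Shansky, \emph{Central
extensions of quantum current groups}, Lett. Math. Phys. 19 (1990),
133--142.

\end{thebibliography}

\end{document}
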